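\documentclass[draftcls,onecolumn]{IEEEtran}

\usepackage{cite,amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\rank}{rank}
\let\P\relax
\DeclareMathOperator{\P}{\mathsf{P}}
\newcommand{\e}{\epsilon}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\As}{\mathsf{A}}
\newcommand{\Bs}{\mathsf{B}}
\newcommand{\Cs}{\mathsf{C}}
\newcommand{\Ds}{\mathsf{D}}
\newcommand{\Fs}{\mathsf{F}}
\newcommand{\Gs}{\mathsf{G}}
\newcommand{\Is}{\mathsf{I}}
\newcommand{\Qs}{\mathsf{Q}}
\newcommand{\Vs}{\mathsf{V}}
\newcommand{\Ws}{\mathsf{W}}
\newcommand{\Hb}{\mathbf{H}}
\newcommand{\Ub}{\mathbf{U}}
\newcommand{\Wb}{\mathbf{W}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
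\newcommand{\Vc}{\mathcal{V}}

\begin{document}

\title{Simultaneous Decoding for Compute--Forward:\\ A Short Proof via Parity Checks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $K$ users sharing a discrete memoryless multiple-access channel whose receiver needs only certain finite-field linear combinations of their codewords. Lim, Feng, Pastore, Nazer, and Gastpar established a simultaneous decoding rate region for this problem. Their encoders search a random linear code for typical codewords. The transmitted sequences then depend on the code, and the analysis requires specially adapted covering, Markov, and joint typicality lemmas. We give a short, self-contained proof of the entire region that needs none of these. The transmitted sequences are drawn i.i.d., independently of a random parity-check matrix, and each codebook is then built around its transmitted sequence from sequences of the same type and syndrome. The analysis uses only counting, the weak law of large numbers, the union bound, and one Gaussian elimination.
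\end{abstract}

\section{Introduction}\label{sec:intro}

K\"orner and Marton~\cite{KM79} showed that encoders sharing a linear code can convey the sum of their sources more cheaply than the sources themselves. Compute--forward~\cite{NG11} applies this principle to channel coding, with the receiver decoding linear combinations of codewords. Over a general discrete channel, the linear code must also be shaped to a nonuniform input distribution. The usual tool, due to Miyake~\cite{Miyake10} and to Padakandla and Pradhan~\cite{PP13}, is multicoding: each message owns many codewords, and the encoder sends a typical one.

Along these lines, Lim, Feng, Pastore, Nazer, and Gastpar~\cite[Theorem~1]{LFPNG19} obtained a rate region for any number of users and linear combinations (see~\cite{LFPNG20} for the journal version). The region was later carried over to continuous channels by discretization~\cite{PLFNG23}, and the optimality of the decoder was studied for two users in~\cite{SLK18}. To our knowledge, theirs is the only proof of the general theorem. Much of its effort goes into the dependence between the random code and the codewords that the encoders select. It invokes four lemmas from~\cite{LFPNG18}, among them covering and Markov lemmas for nested linear codes, proves a cardinality bound and a further joint typicality lemma, and finally eliminates $K$ auxiliary rates.

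In this paper, we arrange the random experiment so that this dependence does not arise. The transmitted sequences are i.i.d.\ and independent of a random parity-check matrix. For each user, we sort all sequences by type and syndrome and cut each class into blocks whose size is the number of messages. The codebook is the block in which the transmitted sequence falls. Given the blocks, the transmitted sequences are \emph{exactly} independent and uniform over their codebooks, as the channel coding problem demands. Given the transmitted sequences, the parity checks are \emph{exactly} uniform, so a plain union bound controls the decoding error.

The ingredients have precedents. Channel codes are derived from source codes with side information, by fixing the bin index, in the work of Yassaee, Aref, and Gohari~\cite{YAG14} and of Muramatsu and Miyake~\cite{MM16}. There, the message is a second hash, which has to be shown nearly uniform. We instead restrict bins to type classes, as in the duality between Slepian--Wolf and constant-composition codes~\cite{CHJ17,CHDH18}, and cut equiprobable sequences into blocks, as in Elias's method for generating unbiased bits~\cite{Elias72}. Our decoding analysis is a syndrome argument in the tradition of~\cite{KM79,Csiszar82}. Its closest relative is the work of Lalitha \emph{et al.}~\cite{LPVKP13} on source coding for several linear combinations, which treats a common matrix with simultaneous decoding and nested matrices with sequential decoding; see also~\cite{LFPNG19b} for the lossy problem. Two linear-algebraic ideas come from~\cite{LFPNG19} itself: grouping competitors by a left nullspace, and passing to echelon form after sorting the users. Our contribution is to combine these ideas into a proof of the whole region. No result from the works above is assumed.

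Section~\ref{sec:problem} defines the problem and Section~\ref{sec:main} states the theorem. Section~\ref{sec:proof} proves it, apart from one short lemma that is proved in Appendix~\ref{app:lemma}. Section~\ref{sec:discussions} compares the two proofs.

Our notation largely agrees with~\cite{LFPNG19}. Logarithms are in base two, $[1:n]=\{1,\ldots,n\}$, and $\Kc=[1:K]$. Sequences over the finite field $\Fq$ are row vectors. The type of a sequence is its empirical distribution, so there are at most $(n+1)^q$ types in $\Fq^n$. We write $\Fs(\Sc)$ for the rows of a matrix $\Fs$ indexed by $\Sc$, and $\Is$ for an identity matrix. A matrix without rows counts as having full row rank. A product $\Vc=\Vc_1\times\cdots\times\Vc_K$ of subsets of $\Fq^n$ is viewed as the set of $K\times n$ matrices with $k$-th row in $\Vc_k$, and $\Fs\Vc=\{\Fs\Vs:\Vs\in\Vc\}$.

\section{Problem Statement}\label{sec:problem}

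We use the model of~\cite[Section~II]{LFPNG19}. Fix a discrete memoryless multiple-access channel $p(y|x_1,\ldots,x_K)$ and a coefficient matrix $\As\in\Fq^{L\times K}$, $L\le K$. A code of length $n$ and rates $(R_1,\ldots,R_K)$ has
\begin{itemize}
\item for each user $k$, a set of $N_k=\lceil 2^{nR_k}\rceil$ messages;
\item for each message $m_k$, a codeword $u_k^n(m_k)\in\Fq^n$ and a channel input $x_k^n(m_k)$, with distinct messages of a user having distinct codewords;
\item a decoder that maps the channel output $y^n$ to a matrix in $\Fq^{L\times n}$.
\end{itemize}
The messages $M_1,\ldots,M_K$ are independent and uniform. An error occurs unless the decoder returns
\[
\As\begin{bmatrix}u_1^n(M_1)\\ \vdots\\ u_K^n(M_K)\end{bmatrix}.
\]
A rate tuple is \emph{achievable} if there are codes with these rates whose error probability vanishes as $n\to\infty$. Since codewords are distinct, the definition presupposes $0\le R_k\le\log q$, and all rates below lie in this range.

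\section{Main results}\label{sec:main}

A product pmf $\prod_k p(u_k)$ on $\Fq^K$ and symbol mappings $x_k(u_k)$ determine, through the channel, a joint distribution of $(U_1,\ldots,U_K,Y)$. Put $U(\Tc)=(U_k:k\in\Tc)$ and $W_\Fs=\Fs\,[U_1\ \cdots\ U_K]^{\mathsf T}$.

\begin{theorem}[{Lim \emph{et al.}~\cite[Theorem~1]{LFPNG19}}]\label{thm:main}
For every product pmf and all symbol mappings, each rate tuple in
\begin{equation}\label{eq:region}
\mathscr{R}_{\mathrm{joint}}=\bigcup_{\Bs}\bigcap_{\Cs}\bigcup_{\Sc}\bigcap_{\Tc}
\Bigl\{(R_1,\ldots,R_K):\ \sum_{k\in\Tc}R_k<H(U(\Tc))-H(W_\Bs|Y,W_{\Cs\Bs})\Bigr\}
\end{equation}
is achievable. The four indices range over the following objects, which we call admissible:
\begin{enumerate}
\item matrices $\Bs\in\Fq^{L_\Bs\times K}$ of full row rank, $1\le L_\Bs\le K$, whose row span contains that of $\As$;
\item matrices $\Cs\in\Fq^{L_\Cs\times L_\Bs}$ of full row rank, $0\le L_\Cs<L_\Bs$;
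\item sets $\Sc\subseteq[1:L_\Bs]$ with $L_\Bs-L_\Cs$ elements and
\begin{equation}\label{eq:S}
\rank\begin{bmatrix}\Cs\\ \Is(\Sc)\end{bmatrix}=L_\Bs;
\end{equation}
\item sets $\Tc\subseteq\Kc$ with $L_\Bs-L_\Cs$ elements and
\begin{equation}\label{eq:T}
\rank\begin{bmatrix}\Bs(\Sc)\\ \Is(\Kc\setminus\Tc)\end{bmatrix}=K.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:rank}
Both matrices in~\eqref{eq:S} and~\eqref{eq:T} are square. Condition~\eqref{eq:T} says that the columns of $\Bs(\Sc)$ indexed by $\Tc$ are linearly independent. We use~\eqref{eq:S} only through the implication
\begin{equation}\label{eq:rank}
\Cs\Ds=0\quad\Longrightarrow\quad\rank\Ds(\Sc)=\rank\Ds
\end{equation}
for matrices $\Ds$ with $L_\Bs$ rows. It follows on multiplying $\Ds$ by the invertible matrix in~\eqref{eq:S}.
\end{remark}

The extension to several receivers noted in~\cite{LFPNG19} follows from the same argument, as shown in Appendix~\ref{app:cor}.

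\begin{corollary}[Several receivers]\label{cor:multi}
Suppose that there are finitely many receivers, and that receiver $i$ observes $Y_i$ and has coefficient matrix $\As^{(i)}$. Fix one product pmf and one set of symbol mappings. A rate tuple that lies in the region~\eqref{eq:region} of every receiver is achievable for all of them with common encoders.
\end{corollary}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix a rate tuple in~\eqref{eq:region}, together with a matrix $\Bs$ and sets $\Sc_\Cs$, one for each admissible $\Cs$, that witness its membership. Write $\As=\Gs\Bs$ and
\[
h_\Cs=H(W_\Bs|Y,W_{\Cs\Bs}),\qquad \rho_k=H(U_k)-R_k-2\e .
\]
The $U_k$ are independent and~\eqref{eq:region} involves finitely many strict inequalities, so we can fix $\e>0$ such that
\begin{equation}\label{eq:slack}
\sum_{k\in\Tc}\rho_k\ge h_\Cs+2\e\qquad\text{for every $\Cs$ and every $\Tc$ admissible for $\Sc_\Cs$.}
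\end{equation}

Until the last paragraph of the proof, assume that $\Bs$ has no zero column. Then every $\rho_k$ is positive. Indeed, let the rows of $\Cs$ be a basis of the left nullspace of column $k$ of $\Bs$. The set $\Sc_\Cs$ is a singleton, and by~\eqref{eq:rank} it selects a nonzero entry of that column. Hence~\eqref{eq:slack} applies with $\Tc=\{k\}$.

\medskip
\noindent{\bf Codebook generation.}
Let $s_k=\lceil n\rho_k/\log q\rceil$, and let $\Hb$ be a uniformly random $n\times\max_k s_k$ matrix over $\Fq$. Define the nested linear codes
\[
\Lambda_k=\{v^n\in\Fq^n:\text{the first $s_k$ entries of $v^n\Hb$ are zero}\},\qquad
\Lambda=\Lambda_1\times\cdots\times\Lambda_K .
\]
For user $k$, put two sequences of $\Fq^n$ in the same \emph{class} if they have the same type and lie in the same coset of $\Lambda_k$. Cut each class, in a fixed lexicographic order, into \emph{full blocks} of $N_k$ sequences and at most one \emph{short block} of fewer sequences.

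Independently of $\Hb$, draw $(U_1^n,\ldots,U_K^n,Y^n)$ as $n$ i.i.d.\ copies of $(U_1,\ldots,U_K,Y)$. Let $\Ub$ be the matrix with rows $U_k^n$, and let $\Wb=\Bs\Ub$. The codebook $\Cc_k$ is the block of user $k$ that contains $U_k^n$. Put $\Cc=\Cc_1\times\cdots\times\Cc_K$.

\medskip
\noindent{\bf Encoding.}
If $\Cc_k$ is full, user $k$ takes its $m_k$-th element as $u_k^n(m_k)$ and applies $x_k(\cdot)$ to each symbol.

Condition on a value of $(\Hb,\Cc)$. Once $\Hb$ is fixed, this amounts to conditioning each $U_k^n$ to lie in a given block. The pmf of $U_k^n$ is constant on that block, because all its elements have the same type. So the $U_k^n$ are conditionally independent and uniform over the $\Cc_k$, and $Y^n$ is still the channel's response to them. In other words:
\begin{quote}
$(\ast)$\quad If all $\Cc_k$ are full, the conditional law of $(\Ub,Y^n)$ given $(\Hb,\Cc)$ is exactly the law of the codewords and channel output when these encoders send independent uniform messages.
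\end{quote}

\medskip
\noindent{\bf Decoding.}
For $\Ws\in\Fq^{L_\Bs\times n}$ with columns $w_1,\ldots,w_n$, call the pair $(\Ws,y^n)$ \emph{typical} if
\begin{equation}\label{eq:typical}
\prod_{i=1}^n p_{W_\Bs|Y,W_{\Cs\Bs}}(w_i\,|\,y_i,\Cs w_i)\ge 2^{-n(h_\Cs+\e)}\qquad\text{for every admissible }\Cs,
\end{equation}
where a probability conditioned on a null event is read as zero. If exactly one $\Ws\in\Bs\Cc$ is typical with $y^n$, the decoder returns $\Gs\Ws$. Otherwise it returns the zero matrix.

\medskip
\noindent{\bf Analysis of the probability of error.}
Let $\Ec$ be the union of the events
\begin{align*}
\Ec_1&=\{\text{some $\Cc_k$ is short}\},\\
\Ec_2&=\{(\Wb,Y^n)\text{ is not typical}\},\\
\Ec_3&=\{(\Ws,Y^n)\text{ is typical for some $\Ws\ne\Wb$ with }\Ws-\Wb\in\Bs\Lambda\}.
\end{align*}
Since $\Ub\in\Cc\subseteq\Ub+\Lambda$, we have $\Wb\in\Bs\Cc\subseteq\Wb+\Bs\Lambda$. Outside $\Ec$, the decoder therefore returns $\Gs\Wb=\As\Ub$. We show that each of the three events has vanishing probability.

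For $\Ec_1$, user $k$ has at most $(n+1)^q q^{s_k}$ classes, and a short block has at most $N_k-1<2^{nR_k}$ elements. As $q^{s_k}\le q\,2^{n\rho_k}$, the short blocks together contain at most $q(n+1)^q\,2^{n(H(U_k)-2\e)}$ sequences, whatever the value of $\Hb$. Since $U_k^n$ is independent of $\Hb$,
\begin{equation}\label{eq:short}
\P\{\Cc_k\text{ is short}\}\le\P\bigl\{p(U_k^n)>2^{-n(H(U_k)-\e)}\bigr\}+q(n+1)^q\,2^{-n\e},
\end{equation}
which tends to zero by the weak law of large numbers.

For $\Ec_2$, the negative logarithm of the product in~\eqref{eq:typical}, evaluated at $(\Wb,Y^n)$, is a sum of $n$ i.i.d.\ terms with mean $h_\Cs$. The same law gives $\P(\Ec_2)\to0$.

For $\Ec_3$, we use the following lemma, proved in Appendix~\ref{app:lemma}.

\begin{lemma}[Parity-check bound]\label{lem:check}
Let $\Fs\in\Fq^{r\times K}$ and $\Ds\in\Fq^{r\times n}$ be fixed matrices of rank $r\ge1$. There is a set $\Tc$ indexing $r$ linearly independent columns of $\Fs$ such that
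\[
\P\{\Ds\in\Fs\Lambda\}\le q^{-\sum_{k\in\Tc}s_k}.
\]
\end{lemma}

Condition on $(\Ub,Y^n)$, which leaves $\Hb$ uniform. To each $\Ws\neq\Wb$, assign a matrix $\Cs$ whose rows are a basis of the left nullspace of $\Ds=\Ws-\Wb$. This $\Cs$ is admissible, and $\Sc=\Sc_\Cs$ has $r=\rank\Ds$ elements. The matrix $\Ds(\Sc)$ has rank $r$ by~\eqref{eq:rank}, and so does $\Bs(\Sc)$ because the rows of $\Bs$ are independent. Lemma~\ref{lem:check} yields a set $\Tc$, admissible by Remark~\ref{rem:rank}, for which
\begin{equation}\label{eq:one}
\P\{\Ds\in\Bs\Lambda\}\le\P\{\Ds(\Sc)\in\Bs(\Sc)\Lambda\}\le 2^{-n\sum_{k\in\Tc}\rho_k}\le 2^{-n(h_\Cs+2\e)},
\end{equation}
where the last step is~\eqref{eq:slack}.

All $\Ws$ assigned to a given $\Cs$ satisfy $\Cs\Ws=\Cs\Wb$. Their products in~\eqref{eq:typical} for this $\Cs$ are thus values of a single conditional pmf, and sum to at most one. Hence at most $2^{n(h_\Cs+\e)}$ of them are typical with $Y^n$. By the union bound,
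\[
\P(\Ec_3)\le\sum_{\Cs}2^{n(h_\Cs+\e)}\,2^{-n(h_\Cs+2\e)}=\sum_\Cs 2^{-n\e},
\]
which tends to zero because the number of admissible $\Cs$ does not depend on $n$.

We have shown that $\P(\Ec)\to0$. For each large $n$, fix a value of $(\Hb,\Cc)$ of positive probability under which $\Ec$ has conditional probability at most $\P(\Ec)<1$. All of its codebooks are full, since otherwise that conditional probability would be one. By $(\ast)$, it defines a code with $N_k$ distinct codewords for each user $k$ and error probability at most $\P(\Ec)$.

Finally, suppose that column $k$ of $\Bs$ is zero. Then $k$ belongs to no admissible $\Tc$, and column $k$ of $\As=\Gs\Bs$ is zero too. Run the argument above with $s_k=0$ and $N_k$ replaced by $1$ for every such user, so that none of its blocks is short. Afterwards, let this user send its single channel input for all $\lceil2^{nR_k}\rceil\le q^n$ messages, and give those messages arbitrary distinct codewords. These codewords affect neither the channel output nor the desired combinations. This proves Theorem~\ref{thm:main}. \hfill$\blacksquare$

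\section{Discussions}\label{sec:discussions}

The savings over~\cite{LFPNG19} come from the order of the random choices. The Markov lemma is unnecessary because $(\Ub,Y^n)$ is i.i.d.\ by construction. The covering lemma is unnecessary because we never ask a prescribed coset to contain a typical sequence: the count of leftover sequences in~\eqref{eq:short} holds for every $\Hb$, and the codewords in a block are automatically distinct. Finally, the union bound runs over typical matrices rather than over index tuples, and $\Hb$ is independent of what was sent. The joint typicality lemma, with its conditioning on the encoders' choices, therefore disappears. Of the cardinality bound, only the echelon step remains, as Lemma~\ref{lem:check}.

The argument also gives each index in~\eqref{eq:region} a direct reading. User $k$ obeys parity checks of rate about $H(U_k)-R_k$. The matrix $\Cs$ lists the combinations that a competitor gets right, $\Sc$ picks a basis among the rows of its error, and $\Tc$ names the users whose checks that basis must pass after elimination.

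As in~\cite{LFPNG19}, our codebooks lie in cosets of nested linear codes and all combinations are decoded simultaneously. The ensemble is different, however. Messages are labeled by position in a block rather than linearly, and we make no claim about the average performance of the multicoding ensemble studied in~\cite{LFPNG19,SLK18}. Neither the labeling nor the ensemble is part of the statement of Theorem~\ref{thm:main}.

\appendices

\section{Proof of Corollary~\ref{cor:multi}}\label{app:cor}

Choose a witness $\Bs^{(i)}$ and its sets $\Sc_\Cs$ for each receiver, and one $\e$ for which~\eqref{eq:slack} holds at all receivers. Treat user $k$ as in the last paragraph of Section~\ref{sec:proof} if column $k$ is zero in every $\Bs^{(i)}$. For all other users, $\rho_k>0$ as before. The codebook generation makes no further reference to a receiver. Enlarge $\Ec$ to include the events $\Ec_2$ and $\Ec_3$ of every receiver. Its probability still vanishes, so one value of $(\Hb,\Cc)$ serves them all. \hfill$\blacksquare$

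\section{Proof of Lemma~\ref{lem:check}}\label{app:lemma}

Relabel the users so that $s_1\le\cdots\le s_K$, and hence $\Lambda_1\supseteq\cdots\supseteq\Lambda_K$. Choose an invertible $\Qs$ such that $\Qs\Fs$ is in row echelon form, with the pivot of row $j$ in column $t_j$. The columns of $\Fs$ indexed by $\Tc=\{t_1,\ldots,t_r\}$ are linearly independent.

Suppose that $\Ds=\Fs\Vs$ with $\Vs\in\Lambda$. Row $j$ of $\Qs\Ds=(\Qs\Fs)\Vs$ is a linear combination of rows $t_j,\ldots,K$ of $\Vs$, all of which lie in $\Lambda_{t_j}$. So, for every $j$, the first $s_{t_j}$ entries in row $j$ of $\Qs\Ds\Hb$ are zero. Since $\Qs\Ds$ is a fixed matrix of full row rank, $\Qs\Ds\Hb$ is uniformly distributed. These entries therefore all vanish with probability $q^{-\sum_{k\in\Tc}s_k}$. \hfill$\blacksquare$

\end{document}
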